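# A short proof of embedded topological triviality for linear and separable families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giménez Conejero, Lind and Menegon proved that a family $f+\rho(s)\varphi$ on a complex analytic germ is embeddedly topologically trivial under two hypotheses: the family has uniform critical set $\{0\}$, and $\varphi|_{f^{-1}(0)}$ has an isolated critical point. We give a short proof that does not need the second hypothesis. It replaces the distance to the origin by $|\varphi(x)|^2+|x|^{2m}$ and applies Thom's first isotopy lemma once.

## 1. Known results and new results

Let $X$ be a closed complex analytic subset of an open set $U\subset\mathbb C^N$, with $0\in X$. Fix a complex analytic Whitney stratification of $X$ in which $\{0\}$ is a stratum. Write $T_x$ for the tangent space at $x$ to the stratum through $x$. Shrinking $U$, we extend the function germs under consideration holomorphically to $U$. A point $x\in X$ is *critical* for a function $g$ if $d_xg|_{T_x}=0$.

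A *separable family* has the form $f+\rho(s)\varphi$, where $f,\varphi:(X,0)\to(\mathbb C,0)$ and $\rho:(\mathbb C,0)\to(\mathbb C,0)$ are holomorphic. It is *linear* if $\rho(s)=s$. It has *uniform critical set* $\{0\}$ if there is a fixed ball in which $0$ is the only critical point of $f+\rho(s)\varphi$ for all small $s$.

### Known results

For $X=\mathbb C^n$ with $n\ne3$, every $\mu$-constant family of isolated singularities is topologically trivial, by Lê–Ramanujam [LR] and Timourian [T]. Parusiński [P] proved this for linear families in every dimension.

For singular $X$, Jesus-Almeida and Menegon showed that the zero sets of a linear family with uniform critical set $\{0\}$ are abstractly homeomorphic (see the account in [MP]). Menegon and Pereira [MP] extended this to several parameters.

The best embedded result I know for general $X$ is the main theorem of Giménez Conejero, Lind and Menegon [GLM]. It is Corollary 2 below with the additional hypothesis

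$$\varphi|_{f^{-1}(0)}\text{ has an isolated stratified critical point at }0.\tag{H}$$

Their proof, the only one I know, studies the discriminant of $G=(f,\varphi)$. It constructs an isotopy of $\mathbb C^2$ that moves a pencil of lines and fixes this discriminant. It then uses (H) to stratify $G$ as a Thom map, checks Thom's condition also along a boundary sphere, and lifts the isotopy by controlled vector fields.

### New results

Write $a\cdot b=\sum a_jb_j$. We allow $k$ parameters because the proof is the same. Only $k=1$ is needed for the theorem of [GLM].

**Theorem 1.** *Let $f:(X,0)\to(\mathbb C,0)$ and $\varphi:(X,0)\to(\mathbb C^k,0)$ be holomorphic. For $t\in\mathbb C^k$ put $f_t=f+t\cdot\varphi$ and $V_t=X\cap f_t^{-1}(0)$. Suppose there are $R,\delta>0$ with $\{|x|\le R\}\subset U$ such that*

$$d_xf_t|_{T_x}\ne0\qquad\text{for } x\in X,\quad 0<|x|\le R,\quad |t|\le2\delta.\tag{1}$$

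*Let $D=\{|t|<\delta\}$. Then there are an open neighbourhood $M$ of $0$ in $X$ and a homeomorphism*

$$M\times D\to M\times D,\qquad (x,t)\mapsto(h_t(x),t),$$

*such that $h_0=\mathrm{id}$, $h_t(0)=0$ and $h_t(V_0\cap M)=V_t\cap M$. Each $h_t$ preserves the strata of $X$.*

**Corollary 2** (the main theorem of [GLM], without (H)). *Let $f+\rho(s)\varphi$ be a separable family with uniform critical set $\{0\}$. Then there are a neighbourhood $M$ of $0$ in $X$, a disc $D'$ about $0$ in $\mathbb C$, and a homeomorphism $(x,s)\mapsto(g_s(x),s)$ of $M\times D'$ such that*

$$g_0=\mathrm{id},\qquad g_s(0)=0,\qquad g_s\big(M\cap\{f=0\}\big)=M\cap\{f+\rho(s)\varphi=0\}.$$

The idea is to show that, for large $m$, all small level sets of

$$r(x)=|\varphi(x)|^2+|x|^{2m}$$

are transverse to all the $V_t$ at once.

Replacing the distance by another control function is an established device; see Bekka [B1, B2]. Using $\varphi$ to control the trivialization, and comparing $d\varphi$ with $df_t$ along analytic arcs, are ideas from Parusiński's treatment of the smooth case [P]. The contribution here is the choice of $r$ and the estimate in Step 2 below. Together they make it unnecessary to construct any vector field.

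## 2. Standard tools

We use three classical theorems.

**Łojasiewicz inequality** [BM, Theorem 6.4]. Let $K$ be a compact subanalytic set, and let $a,b$ be real analytic functions near $K$. If $b$ vanishes at every zero of $a$ in $K$, then $|a|\ge c|b|^n$ on $K$ for some $c>0$ and some integer $n\ge1$.

**Curve selection lemma** [H]. If $q$ lies in the closure of a subanalytic set $A$, there is a real analytic arc $\gamma(u)$, defined near $u=0$, with $\gamma(0)=q$ and $\gamma(u)\in A$ for $u>0$.

**Thom's first isotopy lemma** [GM, Part I, §1.5], [GWPL, II.5.2]. Let $Z$ be a Whitney stratified, locally closed subset of a manifold. Let $p:Z\to B$ be the restriction of a smooth map, where $B$ is diffeomorphic to a Euclidean space. Suppose $p$ is proper and is a submersion on each stratum, and let $L$ be a fibre of $p$. Then there is a homeomorphism $L\times B\to Z$ over $B$ that maps $(L\cap A)\times B$ onto $A$ for every stratum $A$.

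We also use two basic facts about stratifications.

* The transverse intersection of two Whitney stratifications is a Whitney stratification [GWPL, Chapter I, §1].
* Let $P_x$ be the orthogonal projection of $\mathbb C^N$ onto $T_x$. Then
$$\Gamma=\{(x,P_x):x\in X,\ 0<|x|\le R\}$$
is a bounded semianalytic set. Indeed, only finitely many strata $S$ meet the closed ball. For each of them, $\overline S\setminus S$ is analytic, and so is the closure of $\{(x,T_x):x\in S\}$ in the product of $U$ with a Grassmannian [W, §16].

## 3. Proof of Theorem 1

### Step 1. Choice of the exponent

Suppose $(x,P)\in\overline\Gamma$ and $x\ne0$. By Whitney's condition (a), the image of $P$ contains $T_x$. So by (1), on the compact set $\overline\Gamma\times\{|t|\le2\delta\}$, the real analytic function $\|d_xf_t\circ P\|^2$ can vanish only where $|x|^2=0$. The Łojasiewicz inequality gives $c>0$ and an integer $m\ge2$ such that

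$$\big\|d_xf_t|_{T_x}\big\|\ge c\,|x|^{m-1}\qquad\text{for } x\in X,\quad 0<|x|\le R,\quad |t|\le2\delta.\tag{2}$$

With this $m$, put $r(x)=|\varphi(x)|^2+|x|^{2m}$. Then $dr=2\operatorname{Re}\partial r$, where $\partial r$ is the complex linear form

$$\partial r=\bar\varphi\cdot d\varphi+m|x|^{2m-2}\,\bar x\cdot dx.$$

### Step 2. A bound on Lagrange multipliers

*Let $x\in X$, $0<|x|\le R$, $|t|\le\delta$ and $\lambda\in\mathbb C$. If $\partial r=\lambda\,d_xf_t$ on $T_x$, then*

$$|\lambda|\le C\sqrt{r(x)},\qquad\text{where } C=\max(1/\delta,\ m/c).\tag{3}$$

If $|\varphi(x)|\ge\delta|\lambda|$, this is immediate. Otherwise $\lambda\neq0$, and the parameter value $\tau=t-\overline{\varphi(x)}/\lambda$ satisfies $|\tau|\le2\delta$. Since the family is linear in the parameter, on $T_x$ we have

$$\lambda\,d_xf_\tau=\lambda\,d_xf_t-\overline{\varphi(x)}\cdot d_x\varphi=m|x|^{2m-2}\,\bar x\cdot dx.$$

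Taking norms and applying (2) to $f_\tau$ gives $c|\lambda||x|^{m-1}\le m|x|^{2m-1}$. Hence $|\lambda|\le(m/c)|x|^m\le C\sqrt{r(x)}$.

### Step 3. Uniform transversality

Let $S\ne\{0\}$ be a stratum and let $|t|\le\delta$. By (1), $S\cap V_t$ is smooth at each of its points with $|x|\le R$, with tangent space $T_x\cap\ker d_xf_t$.

*There is $\varepsilon\in(0,R^{2m})$ such that, for all such $S$ and $t$, neither $r|_S$ nor $r|_{S\cap V_t}$ has a critical point in $\{r<\varepsilon\}$.*

A complex linear form vanishes on a complex subspace if and only if its real part does. So the two kinds of critical point are described by:

* **(i)** $\partial r=0$ on $T_x$;
* **(ii)** $f_t(x)=0$, and $\partial r=\lambda\,d_xf_t$ on $T_x$ for some $\lambda\in\mathbb C$.

Both conditions are given by real analytic equations on $\Gamma\times\overline D$. In (ii), the existence of $\lambda$ is equivalent to $(\partial r\circ P_x)\wedge(d_xf_t\circ P_x)=0$. Thus, for each stratum and each kind, the critical pairs $(x,t)$ with $0<|x|\le R$ and $|t|\le\delta$ form the projection of a bounded semianalytic set. Such a projection is subanalytic.

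Suppose no $\varepsilon$ works. Since $|x|^{2m}\le r(x)$, one of these finitely many subanalytic sets has a point $(0,t_0)$ in its closure. Curve selection gives a real analytic arc $(x(u),t(u))$ that starts at $(0,t_0)$ and lies in that set for $u>0$. In particular, $x'(u)\in T_{x(u)}$ for $u>0$.

The function $r(u)=r(x(u))$ is analytic, vanishes at $0$, and is positive for $u>0$. Therefore

$$r'(u)/r(u)\to+\infty\qquad\text{as }u\to0^+.\tag{4}$$

In case (i) we have $r'\equiv0$, contradicting (4).

In case (ii), differentiating $f_{t(u)}(x(u))=0$ gives $d_xf_t(x')=-t'\cdot\varphi$. By (3) and $|\varphi|\le\sqrt r$,

$$|r'|=\big|2\operatorname{Re}\big(\lambda\,d_xf_t(x')\big)\big|\le2\,|\lambda|\,|t'|\,|\varphi|\le2C\,|t'|\,r.$$

Since $t'$ is bounded near $u=0$, this also contradicts (4).

### Step 4. The trivialization

Put $M=\{x\in X:r(x)<\varepsilon\}$. This is an open neighbourhood of $0$ in $X$, contained in $\{|x|<R\}$. Let $F(x,t)=f_t(x)$ and $Z=(M\setminus\{0\})\times D$.

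By (1), the hypersurface $\{F=0\}\subset U\times D$ is smooth near $Z$ and transverse there to each $S\times D$. So the sets

$$Z\cap(S\times D)\cap\{F=0\}\qquad\text{and}\qquad Z\cap(S\times D)\cap\{F\ne0\}$$

form a Whitney stratification of $Z$. Consider

$$p:Z\to(0,\varepsilon)\times D,\qquad p(x,t)=(r(x),t).$$

The map $p$ is proper, because the preimage of a compact set is closed in the compact set $(X\cap\{|x|\le R\})\times\overline D$.

The projection of each stratum of $Z$ to $D$ is a submersion. For the strata inside $\{F=0\}$ this follows from (1), and for the others it is clear. The fibres of these projections are open subsets of $S\cap V_t$ or of $S$, on which $r$ has no critical point by Step 3. Hence $p$ is a submersion on each stratum.

Let $L$ be a fibre of $p$ and put $Y=L\times(0,\varepsilon)$. The first isotopy lemma gives a stratum-preserving homeomorphism over $(0,\varepsilon)\times D$, which we write as

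$$Y\times D\to Z,\qquad(y,t)\mapsto(\theta_t(y),t).$$

Set $h_t=\theta_t\circ\theta_0^{-1}$. Then $(x,t)\mapsto(h_t(x),t)$ is a homeomorphism of $Z$, and $h_0=\mathrm{id}$. Each $h_t$ preserves $r$ and the strata of $X$, and maps $(V_0\cap M)\setminus\{0\}$ onto $(V_t\cap M)\setminus\{0\}$.

Finally, put $h_t(0)=0$, noting that $0\in V_t$ for all $t$. We have

$$|h_t^{\pm1}(x)|^{2m}\le r\big(h_t^{\pm1}(x)\big)=r(x),$$

and the right side tends to $0$ as $x\to0$, independently of $t$. So the extended map and its inverse are continuous along $\{0\}\times D$. This proves Theorem 1. ∎

## 4. Separable families and complete intersections

**Proof of Corollary 2.** If $\rho\equiv0$, take $g_s=\mathrm{id}$. Otherwise $\rho$ is an open map, so every small $t\in\mathbb C$ equals $\rho(s)$ for some small $s$. The uniform critical set hypothesis then gives (1) for $f+t\varphi$, with suitable $R$ and $\delta$.

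Apply Theorem 1 with $k=1$, choose a disc $D'$ about $0$ with $\rho(D')\subset D$, and put $g_s=h_{\rho(s)}$. The map $(x,s)\mapsto(g_s(x),s)$ is continuous, and so is its inverse $(x,s)\mapsto(h_{\rho(s)}^{-1}(x),s)$. The remaining properties follow from those of $h_t$. ∎

The application to isolated complete intersection singularities (ICIS) in [GLM] also improves. That paper requires $X\cap\{f=\varphi=0\}$ to be an ICIS of dimension $\dim X-2$, and this requirement can be dropped.

**Corollary 3.** *Let $(X,0)$ be an ICIS. Every separable family of isolated singularity function germs on $(X,0)$ with constant Milnor number is embeddedly topologically trivial, in the sense of Corollary 2.*

**Proof.** Stratify $X$ by $X\setminus\{0\}$ and $\{0\}$. On an ICIS the Milnor number is conserved: for small $s$, the Milnor numbers of $f+\rho(s)\varphi$ at its critical points in a fixed small ball add up to $\mu(f)$ (see [COT] and [MP]). By hypothesis the origin already contributes $\mu(f)$, so there is no other critical point in the ball. Corollary 2 applies. ∎

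**Remark.** Theorem 1 places no condition on the map $(f,\varphi)$ beyond (1). For example, take $f=y$ and $\varphi=x^2-y^2z$ on $\mathbb C^3$. As noted in [GLM], this family has uniform critical set $\{0\}$, but $(f,\varphi)$ is not a Thom map. The lifting method of [GLM] therefore does not apply to it, while the proof above does.
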